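\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Occupation time limits of Poisson systems\\[.3cm]
of independent particles with arbitrary intensity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue.5cm
\noindent{\bf Abstract}
\vglue.3cm
We determine all the intensity measures $\mu$ for which the rescaled occupation time fluctuations of a Poisson system of independent symmetric $\alpha$-stable particles in $\R^d$ have a limit, and we find all the limits. A limit exists if and only if the mean time spent near the origin is regularly varying, and this is equivalent to one of three explicit conditions on the masses of balls. In particular we settle the critical case left open by Bojdecki, Gorostiza and Talarczyk. After a deterministic change of time the fluctuations are asymptotically Gaussian with no regularity assumption on $\mu$, provided that infinitely many particles take part. We also give a necessary and sufficient condition for a class of Markov motions which includes all L\'evy processes with full support. The non-constant limits in this class are exactly the weighted fractional Brownian motions with nonnegatively correlated increments.

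\section{Introduction}

Occupation times of infinite systems of independently moving particles, with or without branching, have been the subject of many papers (see e.g.\ \cite{BGT1,BGT2,CG,DW} and their bibliographies). The basic example consists of symmetric $\alpha$-stable particles in $\R^d$, $0<\alpha\le2$, started from a Poisson measure whose intensity is the Lebesgue measure $\lambda$. Without branching, its fluctuations are described by a fractional Brownian motion for $d<\alpha$, a Brownian motion for $d=\alpha$, and a distribution-valued Wiener process for $d>\alpha$ \cite{BGT1,BGT2}.

Bojdecki, Gorostiza and Talarczyk \cite{BGT} replaced $\lambda$ by $\mu_\gamma(dx)=(1+|x|^\gamma)^{-1}dx$. They proved limit theorems for the various orderings of $\gamma$, $d$ and $\alpha$, and discovered in this way the weighted fractional Brownian motion, which they studied further in \cite{Ext}. For $\gamma<d$ they allowed an additional bounded density with a positive Ces\`aro mean, and showed by an example that boundedness from above and below is not enough. For $\gamma=d$ they left open the problem of finding a suitable condition. Subsequent papers treat high-density limits \cite{HD}, branching systems with intensity $\mu_\gamma$ \cite{Br}, and quasi-homogeneous initial states \cite{QH}. Normal approximation of additive functionals of particle systems by Stein's method is studied in \cite{JM}. We know of no earlier description of the class of intensities for which a limit exists. The purpose of this paper is to give one.

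The model is the following. At time $0$ the particles form a Poisson point measure on $\R^d$ with intensity $\mu$. They then follow independent copies of the L\'evy process $\zeta$ with $Ee^{iz\cdot\zeta_t}=e^{-t|z|^\alpha}$. If $N_t$ is the counting measure of their positions at time $t$, we put
\begin{equation}\label{eq:X}
Y(t)=\int_0^t(N_s-EN_s)ds,\qquad X_T(t)=\frac{Y(Tt)}{F_T},
\end{equation}
where $F_T>0$ is a deterministic norming and $T\to\infty$. We assume about $\mu$ only what is needed for $Y$ to be a process of tempered distributions.

Our main result is a necessary and sufficient condition on $\mu$ for $X_T$ to have a nonzero limit under some norming, for all $d$ and $\alpha$. There are three families of such measures. In the first one the mass of the ball of radius $r$ is regularly varying. The other two are boundary families, in which this mass may oscillate. One of them exists only for $\alpha<2$, and there the occupation time is produced by particles arriving from far away in one long jump. For the critical measures of \cite{BGT} it turns out that no condition on the bounded density is needed if the norming is adapted to $\mu$, while the normings of \cite{BGT} work exactly when the density has a positive logarithmic mean.

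When no limit exists, the obstruction lies in the time scale. We prove a Gaussian approximation in which time is measured by the mean occupation time. For $d>\alpha$ it gives one and the same Wiener process for all measures with infinite total occupation time. Finally, we prove the criterion for general Markov motions. This is a counterpart for Poisson systems of the theorem of Darling and Kac \cite{DK} and its converse. It produces all weighted fractional Brownian motions with nonnegatively correlated increments, which answers for these processes a question raised in \cite{Ext}.

The proofs do not use the Feynman-Kac equation or the moments of high order of \cite{BGT}. As in \cite{QH}, asymptotic normality comes from third moments, which we estimate in the manner of \cite{DK}. For tightness we use fourth moments on a grid adapted to $\mu$, and between grid points the monotonicity argument familiar from empirical processes. Necessity rests on the Tauberian theorems of Karamata and Wiener, along the lines of \cite[Chapters 1 and 4]{RV}.

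We write $\cS=\cS(\R^d)$ for the Schwartz space, $\cS'$ for its dual, and $\la\cdot,\cdot\ra$ for duality and for integration. $C_c^+$ is the set of nonzero, nonnegative, continuous functions with compact support. The transition density and the semigroup of $\zeta$ are $p_t$ and $\cT_t$, and $G_t=\int_0^t\cT_sds$, $G=G_\infty$.

The symbol $\Rightarrow_C$ means convergence in law in $C([0,\tau],\cS')$ for all $\tau>0$, and $\Rightarrow_{C,\varepsilon}$ means the same with $[\varepsilon,\tau]$, for all $0<\varepsilon<\tau$. For real processes $\cS'$ is replaced by $\R$.

We write $f\in RV_\kappa$ if $f$ is eventually positive and $f(ru)/f(r)\to u^\kappa$ as $r\to\infty$, for all $u>0$. Functions in $RV_0$ are called slowly varying. Positive constants $c,C$ may change from line to line.

The results are stated in Section 2 and proved in Section 3, which opens with the arguments common to all motions. A fact about L\'evy processes is proved in the Appendix.

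\section{Results}

We call a measure $\mu\ne0$ on $\R^d$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\int(1+|x|)^{-q}\mu(dx)<\infty,
\end{equation}
with $q=d+\alpha$ if $\alpha<2$, and with some $q>0$ if $\alpha=2$. This is no restriction: if it fails, then $EN_t$ is not a tempered measure for any $t>0$ (and for $\alpha<2$ not even locally finite). Denote
\[
V(r)=\mu(\{|x|\le r\}),\quad U(r)=\int_1^{r\vee1}s^{\alpha-d-1}V(s)ds,\quad W(r)=\int_{|x|>r}|x|^{-d-\alpha}\mu(dx).
\]
The mean time spent by the system near the origin is measured by
\begin{equation}\label{eq:M}
M(t)=\int_0^tm(s)ds,\qquad m(s)=\int p_{1+s}(x)\mu(dx).
\end{equation}
Let $\bar\kappa=d+\alpha$ if $\alpha<2$, and $\bar\kappa=\infty$ if $\alpha=2$. We need the constants
\[
k(z)=\frac{2^{z-d}\,\Gamma(1+\frac z2)\,\Gamma(1+\frac{d-z}\alpha)}{\pi^{d/2}\,\Gamma(1+\frac{d-z}2)},\qquad
c_*=\lim_{|x|\to\infty}|x|^{d+\alpha}p_1(x)\quad(\alpha<2).
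\]
For $\alpha=2$ the two gamma factors containing $d-z$ cancel.

\begin{theorem}\label{t:crit}
For an admissible $\mu$ the following statements are equivalent.

\noindent{\rm(i)} For some norming, the finite dimensional distributions of $(X_T(t))_{t>0}$ converge to those of a nonzero $\cS'$-valued process.

\noindent{\rm(ii)} For some norming and some $\varphi\in C_c^+$, $\la X_T(t),\varphi\ra$ converges in law for each $t>0$, and at least one of the limits is nonzero.

\noindent{\rm(iii)} $M\in RV_\rho$ for some $\rho\ge0$.

\noindent{\rm(iv)} One of the following conditions holds:

{\rm(A)} $V\in RV_\kappa$ for some $\kappa\ge0$ with $d-\alpha<\kappa<\bar\kappa$;

{\rm(B)} $d\ge\alpha$ and $U$ is slowly varying;

{\rm(C)} $\alpha<2$ and $W$ is slowly varying.

\noindent Moreover,
\begin{equation}\label{eq:asym}
\begin{array}{lll}
\rho=1+(\kappa-d)/\alpha,&M(T)\sim\rho^{-1}k(\kappa)T^{1-d/\alpha}V(T^{1/\alpha})&\mbox{in case \rm(A)},\\[2pt]
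\rho=0,&M(T)\sim\alpha k(d-\alpha)U(T^{1/\alpha})&\mbox{in case {\rm(B)}, if }U(\infty)=\infty,\\[2pt]
\rho=2,&M(T)\sim\frac12c_*T^2W(T^{1/\alpha})&\mbox{in case \rm(C)}.
\end{array}
\end{equation}
\end{theorem}

To describe the limits, put $b=(1-d/\alpha)^+$ and
\begin{equation}\label{eq:F}
g(t)=\begin{cases}t^b,&d<\alpha,\\ \log(1+t),&d=\alpha,\\ 1,&d>\alpha,\end{cases}
\qquad\qquad F_T=\big(g(T)M(T)\big)^{1/2}.
\end{equation}
Let $K^2=p_1(0)/b$ if $d<\alpha$ and $K^2=p_1(0)$ if $d=\alpha$, and define
\[
Q(\varphi,\psi)=K^2\la\lambda,\varphi\ra\la\lambda,\psi\ra\quad(d\le\alpha),\qquad
Q(\varphi,\psi)=\la\lambda,\varphi G\psi\ra\quad(d>\alpha).
\]
For $\rho>0$ let $\xi=\xi^{\rho,b}$ be the centered Gaussian process with covariance
\begin{equation}\label{eq:xi}
E\xi_s\xi_t=\rho\int_0^{s\wedge t}u^{\rho-1}\big((s-u)^b+(t-u)^b\big)du.
\end{equation}
This is the weighted fractional Brownian motion. By \cite[Theorem 2.1]{Ext} it exists if and only if $-1<b\le1$ and $|b|\le\rho$. For $\rho=b=0$ we let $\xi$ be constant on $(0,\infty)$, centered Gaussian with variance $2$.

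We call $\mu$ \emph{large} if
\[
\int(1+|x|)^{-(d-\alpha)^+}\mu(dx)=\infty,
\]
and \emph{small} otherwise. A measure is large when infinitely many particles visit the unit ball. For $d\le\alpha$ this just means that $\mu$ is infinite.

\begin{theorem}\label{t:lim}
Let $\mu$ satisfy the conditions of Theorem \ref{t:crit}, and let $F_T$ be given by \eqref{eq:F}. Then $X_T\Rightarrow_CX$ if $\rho>0$, and $X_T\Rightarrow_{C,\varepsilon}X$ if $\rho=0$. If $\mu$ is large, then $X$ is centered Gaussian with
\begin{equation}\label{eq:cov}
E\la X(s),\varphi\ra\la X(t),\psi\ra=Q(\varphi,\psi)\,E\xi^{\rho,b}_s\xi^{\rho,b}_t .
\end{equation}
Small measures always satisfy the conditions of Theorem \ref{t:crit}, and for them $X$ is not Gaussian. Every norming that gives a nonzero limit is asymptotic to a constant multiple of $F_T$.
\end{theorem}

\begin{remark}{\rm
(a) For large $\mu$ and $d\le\alpha$ we have $X=K\lambda\xi^{\rho,b}$. For large $\mu$, $d>\alpha$ and $\rho>0$, $X$ is an $\cS'$-valued Wiener process run with the clock $t^\rho$.

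(b) The Gaussian limit theorems of \cite{BGT} (Theorems 2.1, 2.3--2.5, 2.7, 2.8 and Proposition 2.9 there) are special cases, with $\rho=1-\gamma/\alpha\le1$. In general $\rho$ takes all values in $[b,2]$ if $\alpha<2$, and all values in $[b,\infty)$ if $\alpha=2$.

(c) The limits for small measures are not new. For $d\le\alpha$ they are the centered versions of the Darling-Kac type limits of \cite{BGT}, and for $d>\alpha$ the limit is a multiple of $Y(\infty)$.}
\end{remark}

Conditions (B) and (C) do not reduce to regular variation of $V$.

\begin{ex}{\rm
Let $|x_n|=2^n$. If $d>\alpha$ and $\mu=\sum_{n\ge1}2^{n(d-\alpha)}\delta_{x_n}$, then $U(2r)-U(r)$ stays between two positive constants for $r\ge2$, so (B) holds. If $\alpha<2$ and $\mu=\sum_{n\ge1}n^{-2}2^{n(d+\alpha)}\delta_{x_n}$, then $W(r)\sim\log2/\log r$, so (C) holds. Both measures are large. In both cases $V(2^n)/V(2^n-)$ has a limit greater than $1$, so $V$ is not regularly varying.}
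\end{ex}

We now return to the measures considered in \cite{BGT}. Let $F_T^0$ be the norming \eqref{eq:F} computed for $\mu_\gamma$. Up to a constant it is asymptotic to the norming used in that paper.

\begin{corollary}\label{c:crit}
Let $0\ne\mu(dx)=\nu(dx)+f(x)(1+|x|^\gamma)^{-1}dx$, where $\nu$ is a finite measure, $f\ge0$ is bounded and $0\le\gamma\le d\wedge\alpha$.

\noindent{\rm(a)} If $\gamma<d\wedge\alpha$, then the norming $F_T^0$ gives a nonzero limit if and only if $r^{-d}\int_{|x|\le r}f(x)dx$ has a positive limit as $r\to\infty$.

\noindent{\rm(b)} If $\gamma=d\wedge\alpha$, then the norming $F_T^0$ gives a nonzero limit if and only if
\[
\frac1{\log r}\int_{1<|x|\le r}\frac{f(x)}{|x|^d}dx
\]
has a positive limit as $r\to\infty$. With the norming \eqref{eq:F}, $X_T$ converges for every $f$, and if $\mu$ is large the limit is the same as for $\mu_\gamma$.
\end{corollary}

Thus the sufficient condition of \cite[Proposition 2.9]{BGT} is also necessary in case (a), and (b) solves the problem posed after the proof of that proposition.

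Next we drop all regularity assumptions. Denote
\begin{equation}\label{eq:Sigma}
\Sigma(s,t)=\int_0^{s\wedge t}\big(g(s-u)+g(t-u)\big)dM(u).
\end{equation}

\begin{theorem}\label{t:univ}
Let $\mu$ be any large admissible measure and let $F_T$ be given by \eqref{eq:F}. Then, for $\varphi,\psi\in\cS$,
\begin{equation}\label{eq:unif}
\sup_{s,t\le T}\big|E\la Y(s),\varphi\ra\la Y(t),\psi\ra-Q(\varphi,\psi)\Sigma(s,t)\big|=o(F_T^2).
\end{equation}
The processes
\[
Z_T(t)=F_T^{-1}\,Y\big(M^{-1}(tM(T))\big),\qquad 0\le t\le1,
\]
are tight in $C([0,1],\cS')$ as $T\to\infty$. Every limit point is centered Gaussian, and its covariance is the corresponding limit of the covariances of $Z_T$. If $d>\alpha$, then $Z_T$ converges in law to the Wiener process with covariance $2(s\wedge t)Q(\varphi,\psi)$.
\end{theorem}

For $\gamma=d=\alpha$ the limit found in \cite{BGT} is constant in time. The evolution of the system becomes visible on the exponential time scale, which Kasahara and Kotani \cite{KK} used for a single particle.

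\begin{theorem}\label{t:log}
Let $d=\alpha$, let $\mu$ be infinite, and assume that $y\mapsto V(e^y)$ belongs to $RV_\beta$, $\beta\ge0$. Then, with $F_T$ given by \eqref{eq:F},
\[
\big(F_T^{-1}Y(T^t-1)\big)_{t\ge0}\Rightarrow_CK\lambda\eta,
\]
where $\eta$ is centered Gaussian with $E\eta_s\eta_t=(s\wedge t)^{1+\beta}(s+t)$.
\end{theorem}

For $\mu_\gamma$ with $\gamma=d=\alpha$ we have $\beta=1$.

Finally we let the motion vary. Let $\zeta$ be a right-continuous Markov process in a Polish space, with semigroup $\cT_t$. Let $\mu$ be $\sigma$-finite, and let $\varphi\ge0$ be bounded and measurable. Define $\la X_T,\varphi\ra$ by \eqref{eq:X}, and put $g_\varphi(t)=\sup_xG_t\varphi(x)$. We assume that there is a function $h$ on $\{\varphi>0\}$ such that
\begin{equation}\label{eq:DK}
\inf h>0,\qquad G_t\varphi/g_\varphi(t)\to h\quad\mbox{uniformly on }\{\varphi>0\}\mbox{ as }t\to\infty .
\end{equation}
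This is a form of condition (A) of \cite{DK} which also allows transient motions. It holds for every L\'evy process with full support and every $\varphi\in C_c^+$ (see the Appendix). Put
\[
M_\varphi(t)=\int_0^t\la\mu\cT_s,\varphi h\ra ds .
\]

\begin{theorem}\label{t:gen}
Assume \eqref{eq:DK}, and let $M_\varphi$ be finite and not identically zero.

\noindent{\rm(a)} If for some norming the finite dimensional distributions of $(\la X_T(t),\varphi\ra)_{t>0}$ converge to those of a nonzero process, then $g_\varphi\in RV_b$ and $M_\varphi\in RV_\rho$ for some $0\le b\le1$ and $\rho\ge b$.

\noindent{\rm(b)} Let $M_\varphi(T)/g_\varphi(T)\to\infty$. Then $\la Y(T),\varphi\ra$ divided by its standard deviation converges in law to a standard normal variable. If, in addition, $g_\varphi\in RV_b$ and $M_\varphi\in RV_\rho$, then with $F_T^2=g_\varphi(T)M_\varphi(T)$ the process $\la X_T,\varphi\ra$ converges to $\xi^{\rho,b}$. The convergence is $\Rightarrow_C$ if $\rho>0$ and $\Rightarrow_{C,\varepsilon}$ if $\rho=0$.

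\noindent{\rm(c)} Every pair $(\rho,b)$ with $0\le b\le1$ and $\rho\ge b$ occurs in {\rm(b)}.
\end{theorem}

\begin{remark}{\rm
(a) For a L\'evy motion with full support and $\varphi\in C_c^+$, the condition $M_\varphi/g_\varphi\to\infty$ excludes only two classical situations. In one the mean total occupation time is finite. In the other there are finitely many recurrent particles, which is the setting of \cite{DK,Bi}.

(b) By \cite[Theorem 2.4]{Ext}, the increments of $\xi^{\rho,b}$ are nonnegatively correlated exactly when $b\ge0$. So (c) gives a particle interpretation of this entire part of the family. By (a) and (b), the processes with $b<0$ do not arise in this way.}
\end{remark}

\section{Proofs}

We use the following standard facts \cite[Chapter 1]{RV}. If $f$ is nondecreasing and $f(ru)/f(r)$ has a finite positive limit for all $u>0$, then $f\in RV_\kappa$ for some $\kappa\ge0$. In that case, for every $\epsilon>0$ and all large $r$,
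\begin{equation}\label{eq:potter}
f(ru)\le C\max(1,u^{\kappa+\epsilon})f(r),\qquad u>0.
\end{equation}
If $f\in RV_\kappa$ with $\kappa>-1$, then $\int_1^rf\sim rf(r)/(\kappa+1)$, and if $\kappa=-1$, then $\int_1^rf$ is slowly varying (Karamata's theorem). Write $\hat f(z)=z\int_0^\infty e^{-zt}f(t)dt$. A nondecreasing $f\ge0$ is in $RV_\kappa$ if and only if $t\mapsto\hat f(1/t)$ is, and then $\hat f(1/t)\sim\Gamma(1+\kappa)f(t)$ (Karamata's Tauberian theorem).

\subsection{General scheme}

In this subsection $\zeta$ is any Markov process as in Theorem \ref{t:gen}. The paths of the particles form a Poisson point measure with intensity $P_\mu=\int P_x\,\mu(dx)$. Let $f$ be a path functional with $E_\mu(|f|+f^4)<\infty$, and let $\Xi$ be the centered sum of its values over all particles. Then $Ee^{i\Xi}=\exp E_\mu(e^{if}-1-if)$, hence
\begin{equation}\label{eq:pois}
E\Xi^2=E_\mu f^2,\quad E\Xi^4=3(E_\mu f^2)^2+E_\mu f^4,\quad\Big|\log Ee^{i\Xi}+\tfrac12E\Xi^2\Big|\le\tfrac16E_\mu|f|^3.
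\end{equation}
Take $f=\int_s^t\varphi(\zeta_u)du$ with $\varphi\ge0$ and $0\le s\le t\le T$. Write $f^{j+1}$ as an integral over ordered times and apply the Markov property at the last time but one. This gives
\begin{equation}\label{eq:kac}
E_\mu f^{j+1}\le(j+1)g_\varphi(T)E_\mu f^j,\qquad j\ge1 .
\end{equation}
The Markov property also gives
\begin{equation}\label{eq:H}
\begin{gathered}
E\la Y(s),\varphi\ra\la Y(t),\psi\ra=H_{\varphi,\psi}(s,t)+H_{\psi,\varphi}(t,s),\\
H_{\varphi,\psi}(s,t)=\int_0^{s\wedge t}\la\mu\cT_u,\varphi G_{t-u}\psi\ra du .
\end{gathered}
\end{equation}

In the next two lemmas $M$ and $g$ are any nondecreasing functions such that $M$ is continuous, $M(0)=0$, $g>0$ on $(0,\infty)$ and $M(T)/g(T)\to\infty$. We put $F_T^2=g(T)M(T)$ and define $\Sigma$ by \eqref{eq:Sigma}. A bounded function $\varphi$ is called \emph{dominated} if
\[
g_{|\varphi|}(T)\le Cg(T)\quad(T\ge1),\qquad\int_s^t\la\mu\cT_u,|\varphi|\ra du\le C(M(t)-M(s))\quad(s\le t).
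\]

\begin{lemma}\label{l:gauss}
Let $\varphi,\varphi_1,\dots,\varphi_l$ be dominated.

\noindent{\rm(a)} For $\Xi=F_T^{-1}\sum_j\la Y(t_j),\varphi_j\ra$, uniformly in $t_1,\dots,t_l\le T$, the variance $E\Xi^2$ is bounded and $\log Ee^{i\Xi}+\frac12E\Xi^2\to0$ as $T\to\infty$.

\noindent{\rm(b)} Let $\Delta_T(\delta)$ be the supremum of $F_T^{-1}|\la Y(t)-Y(s),\varphi\ra|$ over all $s,t\le T$ with $|M(t)-M(s)|\le\delta M(T)$. Then $\lim_{\delta\to0}\limsup_{T\to\infty}P(\Delta_T(\delta)>\epsilon)=0$ for every $\epsilon>0$.
\end{lemma}

\noindent{\bf Proof} By \eqref{eq:kac}, for $s\le t\le T$,
\begin{equation}\label{eq:mom}
E_\mu\Big(\int_s^t|\varphi|(\zeta_u)du\Big)^j\le C(j)g(T)^{j-1}(M(t)-M(s)).
\end{equation}
So in (a) the variance is bounded, and the error term in \eqref{eq:pois} is at most $C(g(T)/M(T))^{1/2}$, which tends to $0$.

In (b) we may assume $\varphi\ge0$ and $M(T)\ge g(T)$. Let $n=\lceil M(T)/g(T)\rceil$, and choose $0=t_0<\dots<t_n=T$ with $M(t_i)=iM(T)/n$. Let $L_T$ be the polygonal process on $[0,1]$ with $L_T(i/n)=\la Y(t_i),\varphi\ra/F_T$. Since $g(T)/M(T)\le2/n$, \eqref{eq:pois} and \eqref{eq:mom} give, for $i<j$,
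\[
E|L_T(j/n)-L_T(i/n)|^4\le C\Big(\frac{j-i}n\Big)^2+C\frac{g(T)}{M(T)}\frac{j-i}n\le C\Big(\frac{j-i}n\Big)^2 .
\]
By linear interpolation $E|L_T(t)-L_T(s)|^4\le C(t-s)^2$ for all $s,t$. By Kolmogorov's criterion, $L_T$ is tight in $C([0,1])$.

The process $\la Y,\varphi\ra$ is a nondecreasing process minus its mean. On $[t_i,t_{i+1}]$ the mean grows by at most $CM(T)/n\le Cg(T)$. Hence, for $t$ in this interval,
\[
\la Y(t_i),\varphi\ra-Cg(T)\le\la Y(t),\varphi\ra\le\la Y(t_{i+1}),\varphi\ra+Cg(T).
\]
Therefore
\[
\Delta_T(\delta)\le3\sup_{|t-s|\le\delta+2/n}|L_T(t)-L_T(s)|+Cg(T)/F_T .
\]
As $n\to\infty$ and $g(T)/F_T\to0$, (b) follows.\qed

\begin{lemma}\label{l:rv}
{\rm(a)} Suppose that $M(T+1)/M(T)\to1$, and that $e\ge0$ is locally bounded with $e(t)=o(g(t))$. Then $\sup_{t\le T}\int_0^te(t-u)dM(u)=o(F_T^2)$.

\noindent{\rm(b)} Suppose that $M\in RV_\rho$ and $g\in RV_b$. Then $\Sigma(Ts,Tt)/F_T^2\to E\xi^{\rho,b}_s\xi^{\rho,b}_t$ for $s,t>0$. For dominated $\varphi$, the processes $\la X_T,\varphi\ra$ are tight in $C([0,\tau])$ if $\rho>0$, and in $C([\varepsilon,\tau])$ if $\rho=0$.
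\end{lemma}

\noindent{\bf Proof} (a) Given $\delta>0$, choose $a$ such that $e\le\delta g$ on $[a,\infty)$. The integral is at most
\[
\delta F_T^2+C(\delta)\sup_{t\le T}\big(M(t)-M((t-a)^+)\big).
\]
The supremum is $o(M(T))$, because $M(t-a)/M(t)\to1$ and $M(T)\to\infty$.

(b) Note that $b\le\rho$. We have
\[
\frac{\Sigma(Ts,Tt)}{F_T^2}=\int_0^{s\wedge t}\frac{g(T(s-u))+g(T(t-u))}{g(T)}\,d_u\frac{M(Tu)}{M(T)} .
\]
The integrating measures converge weakly on bounded intervals to $\rho u^{\rho-1}du$ if $\rho>0$, and to $\delta_0$ if $\rho=0$. The limit has no atom at $s\wedge t$. The integrand is bounded, and it converges to $(s-u)^b+(t-u)^b$ uniformly on compact subsets of $[0,s\wedge t)$. This gives the first assertion.

For tightness apply Lemma \ref{l:gauss} with $\tau T$ in place of $T$. The ratio $F_{\tau T}/F_T$ is bounded, and by monotonicity $M(Tt)/M(T\tau)\to(t/\tau)^\rho$ uniformly on the interval in question.\qed

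The next lemma gives necessity. It does not assume that $M_\varphi/g_\varphi\to\infty$.

\begin{lemma}\label{l:nec}
Under the assumptions of Theorem \ref{t:gen}, put $\sigma^2(T)=E\la Y(T),\varphi\ra^2$.

\noindent{\rm(a)} For large $T$, $M_\varphi(T)\ge cg_\varphi(T)$ and $\sigma^2(T)\ge\frac12g_\varphi(T)M_\varphi(T/2)$.

\noindent{\rm(b)} Suppose that, for some norming $F_T$, $\la X_T(t),\varphi\ra$ converges in law for each $t>0$, and not all the limits are zero. Then $\sigma$ is regularly varying and $\sigma(T)/F_T$ has a finite positive limit. If $g_\varphi$ is regularly varying, then so is $M_\varphi$.

\noindent{\rm(c)} If in {\rm(b)} the two-dimensional distributions converge as well, then $g_\varphi$ and $M_\varphi$ are both regularly varying.
\end{lemma}

\noindent{\bf Proof} We write $g,M,H$ for $g_\varphi,M_\varphi,H_{\varphi,\varphi}$. Since $G_{s+t}=G_s+\cT_sG_t$, the function $g$ is subadditive. In particular $g(T)\le2g(T/2)$.

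(a) For large $T$ we have $G_T\varphi\ge\frac12g(T)h$ on $\{\varphi>0\}$. Choose $u$ with $\la\mu\cT_u,\varphi\ra>0$. Then
\[
M(T)\ge c\la\mu\cT_u,G_{T-u}\varphi\ra\ge cg(T-u)\ge cg(T).
\]
Similarly,
\[
\sigma^2(T)=2H(T,T)\ge2\int_0^{T/2}\la\mu\cT_s,\varphi G_{T/2}\varphi\ra ds\ge g(T/2)M(T/2).
\]

(b) By (a), $g(T)\le C\sigma(T)$. Hence \eqref{eq:pois} and \eqref{eq:kac} give $E\la Y(T),\varphi\ra^4\le C\sigma^4(T)$. By the Paley-Zygmund inequality, $P(|\la Y(T),\varphi\ra|\ge\sigma(T)/2)\ge c$. Convergence in law therefore forces $\sigma(Tt)/F_T$ to be bounded for each $t$. So $\la X_T(t),\varphi\ra$ is bounded in $L^4$, and its second moment converges.

Thus $\sigma(Tt)/F_T\to a(t)<\infty$, with $a(t_0)>0$ for some $t_0$. It follows that $\sigma(Tt)/\sigma(T)\to a(tt_0)/a(t_0)<\infty$ for all $t>0$. Using this for $1/t$, we see that these limits are positive. Hence $\sigma$ is regularly varying and $a(1)>0$. By (a), $M$ grows at most polynomially.

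Let $R_z=\int_0^\infty e^{-zt}\cT_tdt$ and
\[
\Phi(z,z')=\int_0^\infty e^{-zu}\la\mu\cT_u,\varphi R_{z'}\varphi\ra du .
\]
We have $R_z\varphi=z\int_0^\infty e^{-zt}G_t\varphi\,dt$. So \eqref{eq:DK} implies that $R_z\varphi/\hat g(z)\to h$ uniformly on $\{\varphi>0\}$ as $z\to0$. Since $\inf h>0$,
\begin{equation}\label{eq:Phi}
\Phi(z,z')\sim\hat M(z)\hat g(z')\qquad\mbox{as }z'\to0,\mbox{ uniformly in }z>0.
\end{equation}
By Fubini's theorem $\widehat{\sigma^2}(z)=2\Phi(z,z)\sim2\hat M(z)\hat g(z)$. Karamata's Tauberian theorem now gives the last assertion of (b).

(c) By the $L^4$ bound the covariances of $\la X_T,\varphi\ra$ converge. By \eqref{eq:H},
\[
H(s,t)=\begin{cases}\frac12\sigma^2(t),&s\ge t,\\[2pt] E\la Y(s),\varphi\ra\la Y(t),\varphi\ra-\frac12\sigma^2(s),&s\le t.\end{cases}
\]
Hence $H(Ts,Tt)/\sigma^2(T)$ converges for all $s,t>0$, and the limit is positive for $s\ge t$. Also $0\le H(s,t)\le\sigma^2(t)$, so by \eqref{eq:potter} this ratio is bounded by a polynomial in $t$. Fubini's theorem gives
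\[
z_1z_2\int_0^\infty\!\!\int_0^\infty e^{-z_1s-z_2t}H(Ts,Tt)\,ds\,dt=\Phi\Big(\frac{z_1+z_2}T,\frac{z_2}T\Big).
\]
By dominated convergence and \eqref{eq:Phi}, the expression $\hat M(z/T)\hat g(z'/T)/\sigma^2(T)$ has a finite positive limit whenever $z>z'>0$. Dividing two such expressions with the same $z$ shows that $T\mapsto\hat g(1/T)$ is regularly varying. Hence so is $g$, and by (b) so is $M$.\qed

\subsection{Some properties of the $\alpha$-stable semigroup}

From here until the last subsection $\zeta$ is the stable process, $\mu$ is admissible, and $M,g$ are given by \eqref{eq:M} and \eqref{eq:F}. Recall that
\begin{equation}\label{eq:sub}
p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\qquad p_1(x)=E\big[(4\pi S)^{-d/2}e^{-|x|^2/4S}\big].
\end{equation}
Here $S\equiv1$ if $\alpha=2$. If $\alpha<2$, then $S$ is a positive $\alpha/2$-stable variable with $ES^v=\Gamma(1-2v/\alpha)/\Gamma(1-v)$ for ${\rm Re}\,v<\alpha/2$, and $0<c_*<\infty$ \cite{BG}. We write $p_1(u)$ for the value of $p_1$ on the sphere $|x|=u$. Put
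\begin{equation}\label{eq:Lambda}
\Lambda(r)=\int p_1(x/r)\mu(dx),\qquad\mbox{so that}\qquad m(t)=(1+t)^{-d/\alpha}\Lambda((1+t)^{1/\alpha}).
\end{equation}
The function $\Lambda$ is finite, positive and nondecreasing. So $m$ is locally bounded and $m(t)\ge c(1+t)^{-d/\alpha}$.

Let $D_t(y)=\int p_t(x-y)\mu(dx)$ be the density of $EN_t$, and let $w(y)=(1+|y|)^{-3q-d-1}$. The next lemma says that $EN_t$ becomes locally flat, however irregular $\mu$ is.

\begin{lemma}\label{l:flat}
For all $t>0$ we have $\int D_t(y)w(y)dy\le Cm(t)$. As $t\to\infty$,
\[
\int|D_t(y)-m(t)|w(y)dy=o(m(t)),\qquad m(t-1)/m(t)\to1 .
\]
\end{lemma}

\noindent{\bf Proof} For bounded $t$ the first inequality is direct. If $\alpha<2$, then $w\le Cp_1$, so $\cT_tw\le Cp_{1+t}$. If $\alpha=2$, then $\cT_tw(x)\le(1+|x|)^{-q}E(1+|\zeta_t|)^q$. By dominated convergence, and because $D_t(0)=m(t-1)$, it remains to show that
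\begin{equation}\label{eq:ratio}
D_t(y)\le C(1+|y|)^{3q}m(t)\ \mbox{ for large }t,\qquad D_t(y)/m(t)\to1\ \mbox{ for each }y .
\end{equation}

Let $\alpha<2$. Then $p_t(x)$ lies between two constant multiples of $t(t^{1/\alpha}+|x|)^{-q}$. Hence $p_t(x-y)\le C(1+|y|)^qp_{t+1}(x)$ for $t\ge1$. Put $z=(t+1)^{-1/\alpha}x$ and $a_t=(1+1/t)^{1/\alpha}$. Then
\[
\frac{p_t(x-y)}{p_{t+1}(x)}=a_t^d\,\frac{p_1(a_tz-t^{-1/\alpha}y)}{p_1(z)} .
\]
This tends to $1$ uniformly in $z$, because $p_1$ is continuous and positive and $p_1(z)\sim c_*|z|^{-q}$. Integration with respect to $\mu$ gives \eqref{eq:ratio}.

Let $\alpha=2$. We have $1+|x|\le(1+|y|)(1+|x-y|)$, and $(1+|z|)^qe^{-|z|^2/4t}\le Ct^{q/2}$ for $t\ge1$. Hence
\[
D_t(y)\le C(1+|y|)^qt^{(q-d)/2}\le C(1+|y|)^qt^{q/2}m(t).
\]
For $|y|>t^{1/4}$ this is the required bound. Now let $|y|\le t^{1/4}$. If $|x|\le t^{2/3}$, then
\[
|x-y|^2/t-|x|^2/(t+1)=O(t^{-1/12}),
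\]
so $p_t(x-y)/p_{t+1}(x)\to1$ uniformly. If $|x|>t^{2/3}$ and $t$ is large, then both $p_t(x-y)$ and $p_{t+1}(x)$ are at most $t^{-d/2}e^{-|x|^{1/2}/16}$. The integral of this function over $|x|>t^{2/3}$ with respect to $\mu$ is $o(t^{-d/2})$, hence $o(m(t))$. Thus $D_t(y)/m(t)\to1$ uniformly in $|y|\le t^{1/4}$, and \eqref{eq:ratio} follows.\qed

The lemma shows that $\int_0^t\la N_s,w\ra ds<\infty$ a.s., so $Y$ is a continuous $\cS'$-valued process. Let $|\varphi|,|\psi|\le Cw$. Then $|\cT_t\psi|\le C\min(1,t^{-d/\alpha})$, and $t^{d/\alpha}\cT_t\psi\to p_1(0)\la\lambda,\psi\ra$ pointwise. Hence
\begin{equation}\label{eq:green}
\|G_t|\psi|\|_\infty\le Cg(t)\quad(t\ge1),\qquad\frac{\la\lambda,\varphi G_t\psi\ra}{g(t)}\to Q(\varphi,\psi).
\end{equation}

\subsection{Proof of Theorem \ref{t:crit}}

We first prove the equivalence of (iii) and (iv), together with \eqref{eq:asym}. Let $\omega(du)=-p_1'(u)du$ on $(0,\infty)$. By \eqref{eq:sub} this is a finite measure with a bounded density, and
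\begin{equation}\label{eq:mellin}
\Lambda(r)=\int V(ru)\omega(du),\qquad\int u^z\omega(du)=\frac{2^{z-d}\Gamma(1+\frac z2)}{\pi^{d/2}}ES^{(z-d)/2}=k(z)
\end{equation}
for $0\le{\rm Re}\,z<\bar\kappa$. The function $k$ has no zeros in this strip. Note also that $p_1(1)V\le\Lambda$. By \eqref{eq:Lambda},
\[
M(t)=\alpha J((1+t)^{1/\alpha}),\qquad J(r)=\int_1^rs^{\alpha-d-1}\Lambda(s)ds .
\]
So $M\in RV_\rho$ if and only if $J\in RV_{\alpha\rho}$.

\medskip\noindent
\emph{Step 1. For $\rho>0$, $M\in RV_\rho$ if and only if $\Lambda\in RV_\kappa$ with $\kappa=\alpha\rho+d-\alpha$. In that case $M(T)\sim\rho^{-1}T^{1-d/\alpha}\Lambda(T^{1/\alpha})$.}

One implication is Karamata's theorem. For the other, monotonicity of $\Lambda$ gives, for $a>1$,
\[
\frac{J(r)-J(r/a)}{\int_{1/a}^1u^{\alpha-d-1}du}\le r^{\alpha-d}\Lambda(r)\le\frac{J(ar)-J(r)}{\int_1^au^{\alpha-d-1}du}.
\]
Divide by $J(r)$, let $r\to\infty$ and then $a\to1$. We get $r^{\alpha-d}\Lambda(r)\sim\alpha\rho J(r)$.

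Necessarily $\kappa\ge0$. If $\alpha<2$, then $\kappa\le d+\alpha$, since $r^{-q}p_1(x/r)\le C(1+|x|)^{-q}$ for $r\ge1$.

\medskip\noindent
\emph{Step 2. For $0\le\kappa<\bar\kappa$, $\Lambda\in RV_\kappa$ if and only if $V\in RV_\kappa$. In that case $\Lambda\sim k(\kappa)V$.}

If $V\in RV_\kappa$, use \eqref{eq:mellin}, \eqref{eq:potter} and dominated convergence. Conversely, let $\Lambda\in RV_\kappa$ and put $V_r(u)=V(ru)/\Lambda(r)$. For large $r$,
\[
V_r(u)\le\frac{\Lambda(ru)}{p_1(1)\Lambda(r)}\le C\max(1,u^{\kappa+\epsilon}),\qquad\mbox{where }\kappa+\epsilon<\bar\kappa.
\]
By Helly's theorem, every sequence $r\to\infty$ has a subsequence along which $V_r$ converges to a nondecreasing function $V_*$ at its continuity points. We have $V_*(u)\le u^\kappa/p_1(1)$. By dominated convergence, $\int V_*(tu)\omega(du)=t^\kappa$ for all $t>0$. So the bounded function $f(x)=e^{-\kappa x}V_*(e^x)-1/k(\kappa)$ satisfies
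\[
\int f(x+\log u)\,u^\kappa\omega(du)=0,\qquad x\in\R .
\]
The image of $u^\kappa\omega(du)$ under the logarithm has an integrable density, whose Fourier transform $k(\kappa+i\,\cdot)$ never vanishes. By Wiener's theorem the translates of such a function span a dense subspace of $L^1(\R)$. Hence $f=0$ a.e., and by monotonicity $V_*(u)=u^\kappa/k(\kappa)$ for all $u>0$. Thus $V(r)/\Lambda(r)\to1/k(\kappa)$.

\medskip\noindent
\emph{Step 3. For $\alpha<2$ and $q=d+\alpha$, $\Lambda\in RV_q$ if and only if $W$ is slowly varying. In that case $\Lambda(r)\sim c_*r^qW(r)$.}

Given $\epsilon>0$, choose $a\ge1$ such that $|u^qp_1(u)-c_*|\le\epsilon$ for $u\ge a$. Splitting the integrals at $|x|=ar$, we obtain
\[
|\Lambda(r)-c_*r^qW(r)|\le\epsilon r^qW(r)+CV(ar).
\]
It therefore suffices to show that $V(r)=o(r^qW(r))$ when $W$ is slowly varying, and that $V(r)=o(\Lambda(r))$ when $\Lambda\in RV_q$. The first fact follows from Karamata's theorem and the identity
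\[
V(r)-V(1)=W(1)-r^qW(r)+q\int_1^rs^{q-1}W(s)ds .
\]

For the second, let $\Pi_r$ be the image of the probability measure $p_1(x/r)\mu(dx)/\Lambda(r)$ under $x\mapsto|x|/r$. We regard it as a measure on the compact space $[0,\infty]$. Then
\[
\frac{\Lambda(rt)}{t^q\Lambda(r)}=\int f_t\,d\Pi_r,\qquad f_t(u)=\frac{p_1(u/t)}{t^qp_1(u)},\quad f_t(\infty)=1,
\]
and $f_t$ is continuous on $[0,\infty]$. So every weak limit point $\Pi$ of $\Pi_r$, as $r\to\infty$, satisfies $\int f_t\,d\Pi=1$ for all $t$. As $t\to\infty$, $f_t$ converges boundedly to the indicator of $\{\infty\}$. Hence $\Pi=\delta_\infty$, and $p_1(1)V(r)/\Lambda(r)\le\Pi_r([0,1])\to0$.

\medskip\noindent
\emph{Step 4. $J$ is slowly varying if and only if {\rm(B)} holds. In that case either $J$ and $U$ are both bounded, or both are unbounded and $J\sim k(d-\alpha)U$.}

If $d<\alpha$, then $J(r)\ge cr^{\alpha-d}$ for large $r$, so $J$ is not slowly varying. Let $\kappa=d-\alpha\ge0$, and let $\ell$ be whichever of $J,U$ is assumed slowly varying. We have $p_1(1)(U(r')-U(r))\le J(r')-J(r)$ for $1\le r\le r'$. Therefore, in both cases, $U\le C\ell$ and
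\begin{equation}\label{eq:U}
U(ru)\le C\max(1,u^\epsilon)\ell(r),\qquad U(ru)-U(r)=o(\ell(r))\ \mbox{ for each }u>0 .
\end{equation}
Here $\epsilon$ is chosen with $\kappa+\epsilon<\bar\kappa$. By \eqref{eq:mellin},
\[
J(r)=\int u^\kappa\int_u^{ru}s^{-\kappa-1}V(s)ds\,\omega(du)=\int u^\kappa U(ru)\omega(du)+O(1).
\]
Indeed, the two integrands differ by at most $u^\kappa U(u)+V(1)\log^+(1/u)$, which is $\omega$-integrable. By \eqref{eq:U} and dominated convergence,
\[
J(r)=k(\kappa)U(r)+o(\ell(r))+O(1).
\]
If $\ell$ is unbounded, this gives $J\sim k(\kappa)U$. If $\ell$ is bounded, then both functions have finite positive limits, so both are slowly varying.

\medskip
Steps 1--4 prove that (iii) is equivalent to (iv), and they give \eqref{eq:asym}. We record one more consequence:
\begin{equation}\label{eq:large}
\lim_{T\to\infty}\frac{M(T)}{g(T)}\mbox{ exists in }(0,\infty],\mbox{ and it is infinite if and only if $\mu$ is large.}
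\end{equation}
If $d\le\alpha$, then $\Lambda(r)\uparrow p_1(0)\mu(\R^d)$, so the limit is $K^2\mu(\R^d)$. If $d>\alpha$, then by Step 4 $M$ is bounded if and only if $U$ is bounded. By Fubini's theorem this happens if and only if $\mu$ is small.

Statement (i) implies (ii), because the nonnegative smooth functions with compact support span a dense subspace of $\cS$.

Assume (ii). If $\mu$ is small, then (iii) follows from \eqref{eq:large}. Let $\mu$ be large. By the Appendix, $\varphi$ satisfies \eqref{eq:DK}. By \eqref{eq:DK} and \eqref{eq:green}, $g_\varphi\sim cg$, so $g_\varphi$ is regularly varying. Since $M(T)\to\infty$, Lemma \ref{l:flat} gives $M_\varphi\sim\la\lambda,\varphi h\ra M$. Now (iii) follows from Lemma \ref{l:nec}(b).

The remaining implication, from (iii) to (i), is part of Theorem \ref{t:lim}, which we prove next.\qed

\subsection{Proofs of Theorems \ref{t:lim}, \ref{t:univ} and \ref{t:log}}

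We use Mitoma's theorem \cite{Mi}. It states that a sequence of continuous $\cS'$-valued processes is tight, and has convergent subsequences, as soon as its evaluations at each $\varphi\in\cS$ are tight.

Let $\mu$ be large. By \eqref{eq:large}, Lemmas \ref{l:gauss} and \ref{l:rv} apply to $M$ and $g$. By Lemma \ref{l:flat} and \eqref{eq:green}, every $\varphi\in\cS$ is dominated. Also $M(T+1)/M(T)\to1$, because $m(t+1)/m(t)\to1$ and $M(T)\to\infty$.

\medskip\noindent{\bf Proof of Theorem \ref{t:univ}} For $s,t\le T$,
\[
\Big|H_{\varphi,\psi}(s,t)-\int_0^{s\wedge t}\la\lambda,\varphi G_{t-u}\psi\ra dM(u)\Big|\le Cg(T)\int_0^T\!\!\int|D_u(y)-m(u)|w(y)dy\,du,
\]
and the right hand side is $o(F_T^2)$ by Lemma \ref{l:flat}. By \eqref{eq:green}, Lemma \ref{l:rv}(a) applies to $e(t)=|\la\lambda,\varphi G_t\psi\ra-Q(\varphi,\psi)g(t)|$. Hence
\[
H_{\varphi,\psi}(s,t)=Q(\varphi,\psi)\int_0^{s\wedge t}g(t-u)dM(u)+o(F_T^2)
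\]
uniformly in $s,t\le T$. As $Q$ is symmetric, \eqref{eq:H} gives \eqref{eq:unif}.

Lemma \ref{l:gauss}(b) is precisely the tightness condition for $\la Z_T,\varphi\ra$. Lemma \ref{l:gauss}(a) shows that the limit points are centered Gaussian and that the covariances converge along the corresponding subsequences. If $d>\alpha$, then $\Sigma(s,t)=2M(s\wedge t)$, and the last assertion follows from \eqref{eq:unif}.\qed

\noindent{\bf Proof of Theorem \ref{t:lim}} Let $\mu$ be large. We apply \eqref{eq:unif} and Lemma \ref{l:gauss}(a) with $\tau T$ in place of $T$, noting that $F_{\tau T}/F_T$ is bounded. Together with Lemma \ref{l:rv}(b) they show that the finite dimensional distributions of $X_T$ converge to Gaussian ones with covariance \eqref{eq:cov}. Tightness is given by Lemma \ref{l:rv}(b).

Let $\mu$ be small. By \eqref{eq:large}, $M\sim cg$, so $\rho=b$ and $F_T\sim cg(T)$. If $d>\alpha$, then $E\int_0^\infty\la N_s,w\ra ds\le CM(\infty)<\infty$. Hence $Y(t)$ converges a.s.\ in $\cS'$ as $t\to\infty$, and $X(t)=Y(\infty)/F_\infty$ for $t>0$.

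If $d\le\alpha$, then $\mu$ is finite and we use \cite[Theorems 2.11 and 2.13]{BGT}. They state that $g(T)^{-1}\int_0^{Tt}N_sds$ converges to a constant multiple of $\lambda\sum_{j\le n}L_j(t)$. Here $n$ is Poisson with mean $\mu(\R^d)$, and the $L_j$ are independent of $n$ and of each other. If $d<\alpha$, they are copies of the local time of $\zeta$ at $0$ and the convergence is $\Rightarrow_C$. If $d=\alpha$, they are standard exponential variables and the convergence is $\Rightarrow_{C,\varepsilon}$. By Lemma \ref{l:flat} the means converge to $ct^b\lambda$, uniformly on the same intervals. Hence $X_T$ converges.

In all the small cases, $\la X(t),\varphi\ra$ is non-constant and bounded below for $t>0$ and $\varphi\in C_c^+$. So it is not Gaussian. Uniqueness of the norming follows from Lemma \ref{l:nec}(b).\qed

\noindent{\bf Proof of Theorem \ref{t:log}} The function $V$ is slowly varying, so $\mu$ is admissible and large. By Karamata's theorem, $y\mapsto U(e^y)=\int_0^yV(e^v)dv$ belongs to $RV_{1+\beta}$. In particular (B) holds. By \eqref{eq:asym}, both $M(T^t-1)/M(T)$ and $M(T^t/2)/M(T)$ tend to $t^{1+\beta}$ for $t>0$. The first convergence is locally uniform on $[0,\infty)$, and $F_{T^\tau}/F_T$ is bounded. So Lemma \ref{l:gauss}, with $T^\tau$ in place of $T$, gives tightness and shows that the limit points are Gaussian.

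For $0<s\le t$,
\[
\Sigma(T^s-1,T^t-1)=\int_0^{T^s-1}\big(\log(T^s-u)+\log(T^t-u)\big)dM(u).
\]
For large $T$ this lies between $((s+t)\log T-2\log2)M(T^s/2)$ and $(s+t)M(T^s-1)\log T$. After division by $F_T^2$ it tends to $(s+t)s^{1+\beta}$. Now \eqref{eq:unif} identifies the covariance.\qed

\subsection{Proof of Corollary \ref{c:crit}}

We mark the functions associated with $\mu_\gamma$ by the superscript $0$. By Theorems \ref{t:crit} and \ref{t:lim}, the norming $F_T^0$ gives a nonzero limit if and only if $M\sim cM^0$ for some $c>0$. By \eqref{eq:asym} this means $V\sim cV^0$ if $\gamma<\alpha$, and $U\sim cU^0$ if $\gamma=\alpha$.

If $\gamma<d\wedge\alpha$, integration by parts shows that $V(r)\sim cr^{d-\gamma}$ if and only if $\int_{|x|\le r}f(x)dx\sim c'r^d$. This proves (a).

For (b), put $I(r)=\int_{1<|x|\le r}f(x)|x|^{-d}dx$. If $\gamma=d$, then $V=I+O(1)$. If $\gamma=\alpha<d$, then $V(r)=O(r^{d-\alpha})$, and
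\[
(d-\alpha)U(r)=\int_{|x|\le r}(1\vee|x|)^{\alpha-d}\mu(dx)-r^{\alpha-d}V(r)=I(r)+O(1).
\]
If $\gamma=d=\alpha$, then $U(e^y)=\int_0^yV(e^v)dv$. By monotonicity of $V$, this is asymptotic to $cy^2$ if and only if $V(e^y)\sim2cy$. In all three cases the criterion is therefore $I(r)\sim c\log r$.

Finally, $I(2r)-I(r)$ is bounded for every $f$. Hence $V$ is slowly varying if $\gamma=d$, and $U$ is slowly varying if $\gamma=\alpha<d$. For $\gamma=d=\alpha$, slow variation of $V$ implies that of $U$. So (A) with $\kappa=0$ holds if $\gamma=d<\alpha$, and (B) holds otherwise, exactly as for $\mu_\gamma$.\qed

\subsection{General motions}

\noindent{\bf Proof of Theorem \ref{t:gen}} We write $g,M$ for $g_\varphi,M_\varphi$.

(a) Regular variation follows from Lemma \ref{l:nec}(c). Subadditivity of $g$ gives $b\le1$, and Lemma \ref{l:nec}(a) gives $b\le\rho$.

(b) Let $f=\int_0^T\varphi(\zeta_u)du$. By \eqref{eq:kac} and Lemma \ref{l:nec}(a),
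\[
\frac{E_\mu f^3}{\sigma^3(T)}\le\frac{3g(T)}{\sigma(T)}\le C\Big(\frac{g(T/2)}{M(T/2)}\Big)^{1/2}\to0 .
\]
So the first assertion follows from \eqref{eq:pois}.

Now let $g$ and $M$ be regularly varying. Since $\inf h>0$, the function $\varphi$ is dominated. Put $e(t)=\sup_{\{\varphi>0\}}|G_t\varphi-g(t)h|$. This function is locally bounded, and $e(t)=o(g(t))$ by \eqref{eq:DK}. We have
\[
\Big|H_{\varphi,\varphi}(s,t)-\int_0^{s\wedge t}g(t-u)dM(u)\Big|\le C\int_0^te(t-u)dM(u).
\]
By Lemma \ref{l:rv}(a), the covariance of $\la Y,\varphi\ra$ equals $\Sigma+o(F_T^2)$ uniformly on $[0,T]^2$. Lemmas \ref{l:gauss}(a) and \ref{l:rv}(b) complete the proof.

(c) Let the particle move on $[0,\infty)$ towards $0$ with unit speed. It stays at $0$ for a standard exponential time, and then jumps to an independent position with law $\vartheta$ on $(0,\infty)$. Take for $\varphi$ the indicator of $\{0\}$. Then $G_t\varphi(x)=g((t-x)^+)$, and \eqref{eq:DK} holds with $h=1$. Denote by $\tilde\vartheta$ and $\tilde\mu$ the Laplace transforms of the measures $\vartheta$ and $\mu$. Conditioning on the first jump, we get
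\[
\hat g(z)=\frac1{z+1-\tilde\vartheta(z)},\qquad\hat M(z)=\hat g(z)\tilde\mu(z).
\]
If $0<b\le1$, take $\tilde\vartheta(z)=e^{-z^b}$. If $b=0$, take any $\vartheta$ with a slowly varying tail, so that $1-\tilde\vartheta$ is slowly varying at $0$. Let $\mu([0,x])=x^{\rho-b}\log(1+x)$. By Karamata's Tauberian theorem, $g\in RV_b$, $M\in RV_\rho$ and $M/g\to\infty$.\qed

\section*{Appendix}

We say that a L\'evy process $\zeta$ in $\R^d$ has full support if the measure $\int_0^\infty e^{-s}P(\zeta_s\in\cdot\,)ds$ charges every nonempty open set. The following is a ratio limit theorem of the kind proved by Port and Stone \cite{PS}. We include a short proof.

\medskip\noindent{\bf Proposition} {\it Let $\zeta$ be a L\'evy process with full support and let $\varphi\in C_c^+$. Then \eqref{eq:DK} holds. Moreover, $M_\varphi/g_\varphi\to\infty$ if and only if $\mu(\R^d)=\infty$ in the recurrent case, and if and only if $\la\mu,G\varphi\ra=\infty$ in the transient case.}

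\medskip\noindent{\bf Proof} Let $B$ be the support of $\varphi$. The strong Markov property at the entrance time of $B$ gives $g_\varphi(t)=\max_BG_t\varphi$.

If $\zeta$ is transient, its potential measure is locally finite and has full support. So $G\varphi$ is continuous and positive. By Dini's theorem $G_t\varphi\to G\varphi$ uniformly on $B$. Both assertions follow, with $h=G\varphi/\max_BG\varphi$.

If $\zeta$ is recurrent, then $g_\varphi(t)\to\infty$. Put $h_t=G_t\varphi/g_\varphi(t)$, so that $0\le h_t\le1$. The indicator of the unit neighborhood $B'$ of $B$ is bounded by a finite linear combination of translates of $\varphi$. Hence $G_t1_{B'}\le Cg_\varphi(t)$, and
\[
|h_t(x+y)-h_t(x)|\le C\|\varphi(\cdot+y)-\varphi\|_\infty,\qquad|y|\le1.
\]
So the functions $h_t$ are equicontinuous. Also $|\cT_sh_t-h_t|\le2s\|\varphi\|_\infty/g_\varphi(t)$. Thus every locally uniform limit $h$ of $h_t$, as $t\to\infty$, satisfies $\int_0^\infty e^{-s}\cT_sh\,ds=h$.

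By the Choquet-Deny theorem \cite{CD}, a bounded continuous function which is invariant under convolution with a probability measure of full support is constant. Since $\max_Bh=1$, we get $h\equiv1$. This proves \eqref{eq:DK}. Finally, $M_\varphi(t)/g_\varphi(t)=\la\mu,h_t\ra\to\mu(\R^d)$, by dominated convergence or Fatou's lemma.\qed

\end{document}
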